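\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{note}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\gopt}{\gamma_{\mathrm{opt}}}
\newcommand{\Pd}{\Phi^\lambda_{\mathrm{diag}}}
\DeclareMathOperator{\sech}{sech}

\title[Uniform stability of a Bose gas with an impurity]{Uniform stability and critical three-body coupling\\ for a zero-range Bose gas with an impurity}
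\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ bosons in dimension three coupled to an impurity by zero-range forces, regularized by a three-body repulsion of strength $\gamma$. Ferretti and Teta proved stability above an $N$-dependent value of $\gamma$, with a lower bound of order $-N^2$. We replace that value by an explicit one which depends only on the mass ratio $M$ and is strictly smaller for all $N\ge3$. For a non-negative three-body profile we bound the energy from below independently of $N$. We also show that the system collapses below the critical coupling $\gamma_3(M)$ of the three-particle problem. The exact threshold equals $\gamma_3(M)$ for all $N$ if $M\le 1/20$, and for each given $N$ if $M$ is large. For all $N$ and $M$ it exceeds $\gamma_3(M)$ by at most $\pi(M+2)^{-3}$, so it is asymptotic to $4/(3\pi M^2)$ as $M\to\infty$, uniformly in $N$. The proof rests on a recursively defined partition of the kinetic energy.
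\end{abstract}
\maketitle

{\footnotesize\emph{Keywords: Zero-range interactions; Thomas effect; Many-body stability.}

\emph{MSC 2020: 81Q10; 81V70; 46N50.}}

\section{Introduction}

A zero-range interaction describes a short-range force through its scattering length alone. For one particle the theory is classical \cite{AGHH}. For many bosons in the plane the Hamiltonian is bounded from below \cite{DFT}, and the growth of its ground state energy has recently been determined \cite{FS}. In dimension three, by contrast, three bosons already collapse \cite{MF}. Minlos and Faddeev suggested a remedy: the inverse scattering length of a pair should diverge like $\gamma/r$ when a third particle comes within distance $r$ of it. For three identical bosons this was carried out in \cite{FiT,BCFT}, and the critical value of $\gamma$ was proved optimal in \cite{FT2}. See \cite{KM} for a hyperspherical analysis of the three-body problem, and \cite{FT3,FT4} for gases of mutually interacting bosons.

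We deal with the model of Ferretti and Teta \cite{FT}. It consists of $N\ge2$ bosons of mass $\frac12$ which interact only with an impurity of mass $\frac M2$. The Hilbert space and the free Hamiltonian are
\[
\mathscr H_{N+1}=L^2(\R^3)\otimes L^2_{\rm sym}(\R^{3N}),\qquad
\cH_0=-\tfrac1M\Delta_{\ve x_0}-\sum_{i=1}^N\Delta_{\ve x_i}.
\]
Near the hyperplane $\pi_i=\{\ve x_i=\ve x_0\}$ the wave function is required, formally, to behave as
\[
\psi\simeq\Big(\frac1{|\ve x_i-\ve x_0|}+\alpha+\gamma\sum_{j\ne 0,i}\frac{\theta(|\ve x_j-\ve x_0|)}{|\ve x_j-\ve x_0|}\Big)\,\xi ,
\]
where the charge $\xi$ depends on the centre of mass of the pair and on the other bosons. Here $\alpha\in\R$, $\gamma>0$, and $\theta$ is measurable and compactly supported, with
\begin{equation}\label{theta}
|\theta(r)-1|\le r/b\qquad\text{for some }b>0 .
\end{equation}
The main theorem of \cite{FT} states that the corresponding quadratic form is closed and bounded from below if $\gamma$ exceeds
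\begin{equation}\label{gc}
\gamma_c(N,M)=\frac2\pi\Big(\frac{\omega}{\sin\omega}-\frac{\cos\omega}{N-1}\Big),\qquad \omega=\arcsin\frac1{M+1}.
\end{equation}
The lower bound obtained there is of order $-N^2$. To our knowledge neither the threshold nor the lower bound has been improved since.

We remove the dependence on $N$ from both. The factor $1/(N-1)$ in \eqref{gc} is replaced by a function of $M$ alone, which always exceeds $1/\sqrt2$, equals $1$ for $M\le 1/20$, and is $1-O(M^{-3})$ for large $M$. No factor larger than $1$ is admissible. In particular, the coupling needed for a heavy impurity is of order $M^{-2}$, whereas $\gamma_c(N,M)\ge1/\pi$ for $N\ge3$. Above the new threshold, and for $\theta\ge0$, the energy is bounded from below by a constant independent of $N$.

The closest precedent is the fermionic $N+1$ problem. There the $N$-dependent condition of \cite{CDFMT} was made uniform by Moser and Seiringer \cite{MS}; see \cite{GL} for dimension two. From \cite{MS} we borrow the idea of a Schur test in which each particle uses a momentum-dependent share of the kinetic term. The recursive choice of these shares in section~\ref{red}, and the estimates of section~\ref{key}, are the new ingredients.

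\medskip
\noindent We use the following notation.

\noindent - Vectors are written in boldface, and $v=|\ve v|$. Also, $a_\pm=\max\{\pm a,0\}$.

\noindent - $\hat u$ and $\check u$ are the unitary Fourier transform of $u$ and its inverse.

\noindent - An integral operator, its kernel and its quadratic form are denoted by the same letter.

\noindent - We set $n=N-1$ and
\[
t=\frac1{M+1}=\sin\omega,\qquad c=\cos\omega,\qquad \mu=\frac M{M+1},\qquad \kappa=\frac1{M+2},
\]
so that $c^2=\mu(1+t)$ and $(1+t)(1-\kappa)=1$.

\section{Main results and strategy of the proof}\label{main}

We first recall the quadratic form of \cite{FT}. For $\lambda>0$, the potential of a charge $\xi\in\mathscr H_N$ is defined by
\[
\widehat{G^\lambda\xi}(\ve p,\ve k_1,\dots,\ve k_N)=\frac1\mu\sqrt{\frac2\pi}\;
\frac{\sum_{j=1}^N\hat\xi\big(\ve p+\ve k_j,(\ve k_l)_{l\ne j}\big)}{p^2/M+\sum_{l=1}^N k_l^2+\lambda}.
\]
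For $\xi=\xi(\ve y,\ve x_1,\dots,\ve x_n)$ we use the coordinates $\ve y$ and $\ve r_j=\ve x_j-\ve y$. In these coordinates its Fourier transform is $f(\ve P,\ve k)=\hat\xi(\ve P-\sum_l\ve k_l,\ve k)$, with $\ve k=(\ve k_1,\dots,\ve k_n)$. Let
\[
T=\lambda+\sum_{l=1}^nk_l^2+t\,\Big|\ve P-\sum_{l=1}^n\ve k_l\Big|^2,
\]
and write $\ve k^{j,\ve q}$ for $\ve k$ with $\ve k_j$ replaced by $\ve q$. On $H^{1/2}(\R^{3N})$ define
\begin{align*}
D^\lambda[\xi]&=\int\sqrt T\,|f|^2\,d\ve P\,d\ve k,\\
X_j^\lambda[\xi]&=\frac1{2\pi^2\mu^{3/2}}\int\frac{\overline{f(\ve P,\ve k)}\,f(\ve P,\ve k^{j,\ve q})}{\lambda+\sum_lk_l^2+q^2+\frac1M|\ve P-\sum_l\ve k_l-\ve q|^2}\,d\ve P\,d\ve k\,d\ve q,\\
V[\xi]&=\frac1{\sqrt\mu}\int\Big(\alpha+\gamma\sum_{j=1}^n\frac{\theta(r_j)}{r_j}\Big)|\xi|^2 .
\end{align*}
On $\mathscr H_N\cap H^{1/2}$, the form of the charges in \cite{FT} and its diagonal part are
\begin{equation}\label{Phi}
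\Phi^\lambda=\frac{4\pi N}{\sqrt\mu}\Big(D^\lambda-\sum_{j=1}^nX_j^\lambda+V\Big),\qquad \Pd=\frac{4\pi N}{\sqrt\mu}\,D^\lambda .
\end{equation}
Each term is continuous on $H^{1/2}$ \cite[section 3]{FT}. The energy form is
\begin{equation}\label{Q}
\begin{gathered}
\mathscr D(Q)=\big\{\psi=w+G^\lambda\xi\;\big|\;w\in\mathscr H_{N+1}\cap H^1,\ \xi\in\mathscr H_N\cap H^{1/2}\big\},\\
Q[\psi]=\|(\cH_0+\lambda)^{1/2}w\|^2-\lambda\|\psi\|^2+\Phi^\lambda[\xi].
\end{gathered}
\end{equation}
The decomposition of $\psi$ is unique. As usual, $Q$ does not depend on $\lambda$. This follows from the identities $G^{\lambda'}-G^{\lambda}=(\lambda-\lambda')(\cH_0+\lambda')^{-1}G^\lambda$ and $\Phi^\lambda[\xi]-\Phi^{\lambda'}[\xi]=(\lambda-\lambda')\langle G^\lambda\xi,G^{\lambda'}\xi\rangle$.

Our results involve two couplings:
\begin{equation}\label{gammas}
\gamma_3(M)=\gamma_c(2,M)=\frac2\pi\Big(\frac\omega t-c\Big),\qquad
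\gamma_*(M)=\begin{cases}\gamma_3(M),&M\le\frac1{20},\\[3pt]
\dfrac2\pi\Big(\dfrac\omega t-c\,\sin\dfrac{\pi\eta}2\Big),&M>\frac1{20},\end{cases}
\end{equation}
where
\begin{equation}\label{eta}
\eta=\frac{1-\kappa^2}{1+A},\qquad A=\kappa^{3/2}\,\frac{2+\sqrt\kappa}{(1+\sqrt\kappa)^2}.
\end{equation}
Since $A\le\kappa$, we have $\frac12<1-\kappa\le\eta<1$. Moreover $1-\eta\le\kappa^2+A\le2\kappa^{3/2}$ and $1-\sin\frac{\pi\eta}2\le\frac{\pi^2}8(1-\eta)^2$. Hence, for every $M>0$,
\begin{equation}\label{compare}
\gamma_*(M)<\gamma_c(N,M)\quad\text{for all }N\ge3,\qquad 0\le\gamma_*(M)-\gamma_3(M)\le\frac{\pi}{(M+2)^3}.
\end{equation}
Finally, let $\theta_0=\operatorname{ess\,sup}_{r>0}\theta(r)_-/r$. By \eqref{theta} we have $\theta_0\le1/b$, and $\theta_0=0$ if $\theta\ge0$.

\begin{prop}\label{coer}
\emph{i)} Let $M>0$ and $\gamma>\gamma_*(M)$. There are $c_0,C_0>0$, depending only on $M$ and $\gamma$, such that for every $N\ge2$
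\begin{equation}\label{coercive}
\Phi^\lambda\ge c_0\,\Pd\qquad\text{for }\lambda\ge\lambda_*,
\end{equation}
where $\lambda_*=C_0\big(b^{-1}+\alpha_-+(N-1)\theta_0\big)^2$.

\noindent\emph{ii)} For every $N\ge2$ there is $M_N<\infty$ with the following property. If $M\ge M_N$ and $\gamma>\gamma_3(M)$, then \eqref{coercive} holds for some $c_0,\lambda_*>0$, which may depend on all the parameters.
\end{prop}

Whenever \eqref{coercive} holds, $\Phi^\lambda$ defines a positive, boundedly invertible self-adjoint operator $\Gamma^\lambda$ in $\mathscr H_N$. We write $\mathsf Tw=\frac{4\pi}\mu\sum_iw|_{\pi_i}$.

\begin{theo}\label{stab}
In both cases of proposition~\ref{coer}, the form $Q$ is closed and $Q\ge-\lambda_*$. For $\lambda\ge\lambda_*$, the associated self-adjoint operator is given by
\begin{gather*}
\mathscr D(\cH)=\{w+G^\lambda\xi\in\mathscr D(Q)\mid w\in H^2,\ \xi\in\mathscr D(\Gamma^\lambda),\ \Gamma^\lambda\xi=\mathsf Tw\},\\
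(\cH+\lambda)(w+G^\lambda\xi)=(\cH_0+\lambda)w .
\end{gather*}
In particular, if $\gamma>\gamma_*(M)$ and $\theta\ge0$, then
\begin{equation}\label{uniform}
\cH\ge-C_0(M,\gamma)\,(b^{-1}+\alpha_-)^2\qquad\text{for all }N\ge2 .
\end{equation}
\end{theo}

\begin{theo}\label{instab}
Let $N\ge2$, $M>0$ and $\gamma<\gamma_3(M)$. Then $Q$ is unbounded from below.
\end{theo}

Fix $\alpha$ and $\theta$, and let $\gopt(N,M)$ be the infimum of the couplings $\gamma$ for which $Q$ is bounded from below. The two theorems, \eqref{compare} and the expansion $\gamma_3=\frac4{3\pi}t^2+O(t^4)$ give the following.

\begin{cor}\label{cor}
For all $N\ge2$ and $M>0$ one has $\gamma_3(M)\le\gopt(N,M)\le\gamma_*(M)$. Moreover,
\[
\gopt(N,M)=\gamma_3(M)\qquad\text{if }M\le\tfrac1{20}\ \text{ or }\ M\ge M_N,
\]
and $\gopt(N,M)=\frac4{3\pi}M^{-2}+O(M^{-3})$ as $M\to\infty$, uniformly in $N$.
\end{cor}

For equal masses this gives $0.115<\gopt(N,1)<0.161$ for all $N$, while $\gamma_c(N,1)$ increases from about $0.391$ at $N=3$ to $2/3$. The range $M\le1/20$ includes a ${}^6$Li impurity among ${}^{133}$Cs atoms. The assumption $\theta\ge0$ in \eqref{uniform} cannot be dropped; see remark~\ref{negative}. We do not decide whether $\gopt=\gamma_3$ for $N\ge3$ and $1/20<M<M_N$, and we do not treat the endpoint $\gamma=\gamma_3$.

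\medskip
The proof is organized as follows.

\noindent In section~\ref{red} we write $X_j^\lambda$ and the $j$-th repulsive term as forms in the single variable $\ve k_j$. In \cite{FT} each $j$ receives the fraction $1/n$ of $D^\lambda$, and this causes the dependence on $N$ in \eqref{gc}. We assign to it a fraction $1/(1+U_j)$, where $U_j$ is dominated in an integral sense by a function independent of $N$.

\noindent In section~\ref{waves} we show that only the $s$-wave can contribute negatively when $\gamma\ge\gamma_3$, and we diagonalize it.

\noindent In section~\ref{key} we prove that the assigned fraction controls the $s$-wave.

\noindent In section~\ref{estTheta} we show that a repulsion of finite range suffices. This is what makes the lower bound uniform.

\noindent In section~\ref{proofs} we prove proposition~\ref{coer} and the two theorems. The appendix contains two elementary inequalities needed for $M\le1/20$.

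\section{Reduction to a three-body problem}\label{red}

On $L^2(\R^3,\sqrt{1+v^2}\,d\ve v)$ we consider the forms with kernels
\begin{gather*}
\cA(\ve v,\ve v')=\frac1{2\pi^2}\,\frac1{v^2+v'^2+2t\,\ve v\cdot\ve v'+c^2},\\
\cB(\ve v,\ve v')=\frac1{2\pi^2}\,\frac1{v^2+v'^2+1},\qquad
\cC(\ve v,\ve v')=\frac1{2\pi^2}\,\frac1{|\ve v-\ve v'|^2}.
\end{gather*}
Recall that $\cC[u]=\int|\check u(\ve\rho)|^2\rho^{-1}d\ve\rho$.

Let $I=\{1,\dots,n\}$ and $j\in I$. We freeze the variables $\ve z=(\ve P,(\ve k_l)_{l\ne j})$ and set
\begin{gather*}
\ve P_j=\ve P-\sum_{l\ne j}\ve k_l,\qquad E=\lambda+\sum_{l\ne j}k_l^2+\kappa P_j^2,\\
\ve v=\sqrt{\tfrac{1+t}E}\,(\ve k_j-\kappa\ve P_j),\qquad u_{\ve z}(\ve v)=\big(\tfrac E{1+t}\big)^{3/4}f(\ve P,\ve k).
\end{gather*}
Then $|u_{\ve z}|^2d\ve v=|f|^2d\ve k_j$. Up to a rescaling, the next lemma is the reduction of \cite[section 3]{FT}.

\begin{lemma}\label{fibre}
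One has $T=E(1+v^2)$ and $(1+t)k_j^2=E|\ve v-\ve a|^2$, where $\ve a=\ve a(\ve z)$ satisfies $a\le1$. For every bounded function $\vartheta$,
\begin{gather*}
X_j^\lambda[\xi]=\int d\ve z\,\frac{\sqrt E}c\,\cA[u_{\ve z}],\\
\frac1{\sqrt\mu}\int\frac{\vartheta(r_j)}{r_j}|\xi|^2=\int d\ve z\,\frac{\sqrt E}c\int d\ve\rho\;\vartheta\Big(\rho\sqrt{\tfrac{1+t}E}\Big)\frac{|\check u_{\ve z}(\ve\rho)|^2}\rho .
\end{gather*}
\end{lemma}

\begin{proof}
Completing the square gives $T=E+(1+t)|\ve k_j-\kappa\ve P_j|^2$. The value $\ve k_j=0$ corresponds to a point $\ve v=\ve a$ with $a^2=(1+t)\kappa^2P_j^2/E\le(1+t)\kappa=t$. Let $\ve v'$ be related to $\ve q$ as $\ve v$ is to $\ve k_j$. The denominator in $X_j^\lambda$ then equals $Ec^{-2}(v^2+v'^2+2t\,\ve v\cdot\ve v'+c^2)$, and
\[
\mu^{-3/2}\Big(\frac E{1+t}\Big)^{3/2}\frac{c^2}E=\frac{\sqrt E}c .
\]
For the last identity, note that the variable conjugate to $\ve v$ is $\ve\rho=\sqrt{E/(1+t)}\,\ve r_j$, and that the shift by $\kappa\ve P_j$ only produces a phase.
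\end{proof}

For non-negative functions on $\R^3$ we write $U\prec W$ if
\[
\int U\phi\,d\ve v\le\int W\phi\,d\ve v\qquad\text{for every radial non-increasing }\phi\ge0 .
\]
We also define
\begin{equation}\label{Ustar}
U_*(v)=\frac1{(1-\kappa^2)\,v^2}\Big(1+\frac{\kappa^2}{v^2+\kappa}\Big),\qquad
\cE_U[u]=\int\frac{\sqrt{1+v^2}}{1+U(\ve v)}\,|u(\ve v)|^2\,d\ve v .
\end{equation}
The following lemma is the many-body step of the proof.

\begin{lemma}\label{weights}
There are continuous functions $U_j(\ve P,\ve k)\ge0$, $j\in I$, such that $\sum_j(1+U_j)^{-1}=1$ and such that, as a function of $\ve v$ at fixed $\ve z$,
\[
U_j\prec U_*\qquad\text{and}\qquad U_j\prec(1+Nt^2)\,v^{-2}.
\]
In particular,
\begin{equation}\label{sum}
\sum_{j\in I}\int d\ve z\,\sqrt E\;\cE_{U_j}[u_{\ve z}]=D^\lambda[\xi].
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: definition.} For $S\subseteq I$ let
\[
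T_S=\lambda+\sum_{l\in S}k_l^2+\frac{|\ve P-\sum_{l\in S}\ve k_l|^2}{M+N-|S|}.
\]
Apart from $\lambda$, this is the kinetic energy when all the bosons outside $S$ move together with the impurity. Put $\nu_S=M+N-1-|S|$. For $i\in I\setminus S$,
\begin{equation}\label{add}
T_{S\cup i}=T_S+\Big(1+\frac1{\nu_S}\Big)\Big|\ve k_i-\frac{\ve P-\sum_{l\in S}\ve k_l}{\nu_S+1}\Big|^2 ,
\end{equation}
so $T_S$ increases with $S$. Define
\[
Z_\emptyset=1,\qquad Z_S=\frac1{T_S}\sum_{l\in S}Z_{S\setminus l}\quad(S\neq\emptyset),\qquad
U_j=\frac{\sum_{l\ne j}Z_{I\setminus l}}{Z_{I\setminus j}} .
\]
Then $(1+U_j)^{-1}=Z_{I\setminus j}/\sum_lZ_{I\setminus l}$. These functions add up to $1$, and \eqref{sum} follows from lemma~\ref{fibre}.

\emph{Step 2: removal of the shifts.} Fix $j$ and $\ve z$, and let $J=I\setminus j$, so that $T_J=E$. For $S\subseteq J$ and $l\in S$ set
\[
\tau_S=\frac{T_S}E\in(0,1],\qquad p_{S,l}=\frac{Z_{S\setminus l}}{T_SZ_S},\qquad F_S(\ve v)=E\,\frac{Z_{S\cup j}}{Z_S}.
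\]
The numbers $\tau_S$ and $p_{S,l}$ do not depend on $\ve v$, and $\sum_{l\in S}p_{S,l}=1$ if $S\ne\emptyset$. By \eqref{add} there are vectors $\ve a_S$, independent of $\ve v$, such that
\begin{equation}\label{rec}
F_S=\frac{1+\tau_S\sum_{l\in S}p_{S,l}F_{S\setminus l}}{\tau_S+(1+1/\nu_S)(1-\kappa)|\ve v-\ve a_S|^2},\qquad
U_j=\sum_{l\in J}p_{J,l}F_{J\setminus l}.
\end{equation}
By iteration, $F_S$ is a finite sum of products $\prod_i\phi_i(\ve v-\ve a_i)$ with each $\phi_i\ge0$ radial and non-increasing. Such a product satisfies
\[
\prod_i\phi_i(\cdot-\ve a_i)\prec\prod_i\phi_i .
\]
Indeed, by the layer-cake formula, this standard inequality reduces to the fact that an intersection of balls has at most the volume of the smallest one. Hence $F_S\prec F_S^*$, where $F_S^*$ solves \eqref{rec} with all the $\ve a_S$ replaced by $0$.

\emph{Step 3: pointwise bounds.} Put $x=(1-\kappa)v^2$ and $\nu=\nu_S$. We prove by induction on $|S|$ that
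\begin{equation}\label{ind}
xF_S^*\le1-\frac x{(\nu+1)x+\frac\nu{\nu+1}} .
\end{equation}
Let $d=x/((\nu+2)x+1)$. Since $\nu_{S\setminus l}=\nu+1$, the inductive hypothesis gives $\sum_lp_{S,l}\,xF^*_{S\setminus l}\le1-d$. For $S=\emptyset$ this inequality is trivial. Therefore
\[
xF_S^*\le\frac{x+\tau_S(1-d)}{\tau_S+(1+1/\nu)x}.
\]
The right-hand side increases with $\tau_S$, because $1-d\ge\nu/(\nu+1)$. Taking $\tau_S=1$ we obtain
\[
1-xF_S^*\ge\frac{x\,[(\nu+2)x+\nu+1]}{[(\nu+2)x+1]\,[(\nu+1)x+\nu]} .
\]
This implies \eqref{ind}, since
\[
\big[(\nu+2)x+\nu+1\big]\Big[(\nu+1)x+\frac\nu{\nu+1}\Big]-\big[(\nu+2)x+1\big]\big[(\nu+1)x+\nu\big]=\frac{\nu x}{\nu+1}\ge0 .
\]
For $S=J\setminus l$ we have $\nu=1/\kappa$. As $(1+\kappa)^2(1-\kappa)\ge1$ for $\kappa\le\frac12$, inequality \eqref{ind} yields
\[
F^*_{J\setminus l}\le\frac1{(1-\kappa)v^2}\Big(1-\frac\kappa{1+\kappa}\,\frac{v^2}{v^2+\kappa}\Big)=U_* .
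\]
Hence $U_j\prec U_*$.

Finally, $xF_S^*$ is a weighted mean of $\nu_S/(\nu_S+1)$ and $\sum_lp_{S,l}\,xF^*_{S\setminus l}$. By induction, $xF_S^*\le1-1/(M+N)$. This means $v^2F^*_S\le1+\frac{N-2}{(M+1)(M+N)}\le1+Nt^2$, which gives the second bound.
\end{proof}

\section{Partial waves decomposition}\label{waves}

The forms $\cA,\cB,\cC$ are rotation invariant, and $\cB$ vanishes in the sectors of angular momentum $\ell\ge1$. Let $\cA_0$ be obtained from $\cA$ by deleting $c^2$ from the denominator. We use the following facts from \cite[lemmas 4.1--4.3]{FT}, which rest on \cite{CDFMT,BCFT}.

In the sectors with $\ell$ odd, $\cA\le0$. In those with $\ell$ even, $\cA\le\cA_0$. Moreover, let $\ell$ be even, $u=\psi(v)Y_\ell^m$ and $\tilde\psi(s)=(2\pi)^{-1/2}\int_\R e^{-isx}e^{2x}\psi(e^x)\,dx$. Then
\begin{equation}\label{mellin}
\int v|u|^2d\ve v=\int_\R|\tilde\psi|^2ds,\quad \cA_0[u]=\int_\R S_\ell(s;t)|\tilde\psi|^2ds,\quad \cC[u]=\int_\R S_\ell(s;1)|\tilde\psi|^2ds,
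\end{equation}
where, with $P_\ell$ the Legendre polynomial,
\[
S_\ell(s;\tau)=\frac1{2\cosh\frac{\pi s}2}\int_{-1}^1P_\ell(y)\,\frac{\cosh(s\arcsin\tau y)}{\sqrt{1-\tau^2y^2}}\,dy .
\]

The next lemma can also be extracted from the proof of \cite[lemma 5.3]{FT}. We give a direct argument.

\begin{lemma}\label{higher}
In every sector with $\ell\ge1$ one has $\cA\le\gamma_3\,\cC$.
\end{lemma}

\begin{proof}
It suffices to show that $S_\ell(s;t)\le\gamma_3S_\ell(s;1)$ for even $\ell\ge2$. We use the classical expansion
\[
\frac{\cosh(s\arcsin y)}{\sqrt{1-y^2}}=\sum_{k\ge0}\frac{y^{2k}}{(2k)!}\prod_{i=1}^k\big[s^2+(2i-1)^2\big].
\]
The moments $m_{\ell,k}=\int_{-1}^1P_\ell(y)y^{2k}dy$ vanish for $2k<\ell$, are positive otherwise, and satisfy $m_{\ell+2,k}=\frac{2k-\ell}{2k+\ell+3}\,m_{\ell,k}$. Thus $S_\ell(s;t)/S_\ell(s;1)$ is the mean of $t^{2k}$, $k\ge1$, with respect to the weights
\[
q_k(\ell,s)=\frac{m_{\ell,k}}{(2k)!}\prod_{i=1}^k\big[s^2+(2i-1)^2\big].
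\]
The ratio $q_k(\ell,s)/q_k(2,0)$ is non-decreasing in $k$, while $t^{2k}$ decreases. By Chebyshev's inequality the mean is largest at $(\ell,s)=(2,0)$. After an integration by parts, its value there is
\[
\frac4\pi\int_{-1}^1\frac{P_2(y)\,dy}{\sqrt{1-t^2y^2}}=\frac{4t^2}\pi\int_0^1\frac{y^2(1-y^2)\,dy}{(1-t^2y^2)^{3/2}}\le\frac{4t^2}\pi\int_0^1\frac{y^2\,dy}{\sqrt{1-t^2y^2}}=\gamma_3 .\qedhere
\]
\end{proof}

In the $s$-wave we need to keep the term $c^2$. We use the substitution $v=\sinh x$, which goes back to Minlos and Faddeev \cite{MF}. For radial $u$ let
\[
g(x)=\sqrt{4\pi}\,\sinh x\cosh x\;u(\sinh x),\qquad g^\sharp(s)=\sqrt{\tfrac2\pi}\int_0^\infty\sin(sx)\,g(x)\,dx .
\]
Then $\int\sqrt{1+v^2}\,|u|^2d\ve v=\int_0^\infty|g|^2dx=\int_0^\infty|g^\sharp|^2ds$. We say that a form has \emph{symbol} $m$ if it equals $\int_0^\infty m\,|g^\sharp|^2ds$ on radial functions. From now on $y=\pi s/2$ and $\beta=2\omega/\pi\in(0,1)$.

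\begin{lemma}\label{swave}
The symbols of $\cA$, $\cB$ and $\cC$ are, respectively,
\[
\frac\pi2\,\frac{\sinh\beta y}{t\,y\cosh y},\qquad \sech y,\qquad \frac\pi2\,\frac{\tanh y}y .
\]
The symbol of $c^{-1}(\cA-\gamma_3\cC)$ is
\begin{equation}\label{sigma}
\sigma(y)=\frac1{\cosh y}\Big(1-\sum_{k\ge1}\frac{a_k\,y^{2k}}{(2k+1)!}\Big),\qquad a_k=\frac{\pi\beta}{\sin\pi\beta}\,(1-\beta^{2k})-1 .
\end{equation}
The coefficients $a_k$ increase with $k$ and with $\beta$, and $a_1\ge t^2/\pi^2$. On the whole space,
\begin{equation}\label{order}
c^{-1}(\cA-\gamma_3\cC)\le\cB,\qquad 0\le\cB\le\tfrac2\pi\,\cC,\qquad \cA\le\cC .
\end{equation}
\end{lemma}

\begin{proof}
We integrate over the angles and use the factorization
\[
\sinh^2x+\sinh^2x'\pm2t\sinh x\sinh x'+c^2=\big(\cosh(x+x')\mp t\big)\big(\cosh(x-x')\pm t\big).
\]
This gives
\[
\cA[u]=\frac1{2\pi t}\int_0^\infty\!\!\int_0^\infty\overline{g(x)}\,\big[L(x-x')-L(x+x')\big]\,g(x')\,dx\,dx',\qquad L(x)=\ln\frac{\cosh x+t}{\cosh x-t}.
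\]
The symbol of $\cA$ is therefore $(2\pi t)^{-1}\int_\R e^{isx}L\,dx$. The formula
\[
\int_\R\frac{e^{isx}\,dx}{\cosh x+\cos\varphi}=\frac{2\pi\sinh\varphi s}{\sin\varphi\,\sinh\pi s},
\]
applied with $\varphi=\frac\pi2\pm\omega$, gives $\int_\R e^{isx}\partial_\omega L\,dx=2\pi\cosh(\omega s)/\cosh y$. Integrating in $\omega$ we obtain the first symbol. The other two are the limiting cases $\omega\to0$ and $\omega\to\frac\pi2$.

Formula \eqref{sigma} follows because $\omega/(tc)=\pi\beta/\sin\pi\beta$. By Euler's product for the sine,
\[
1+a_k=(1+\beta^2+\dots+\beta^{2k-2})\prod_{i\ge2}(1-\beta^2/i^2)^{-1}.
\]
This proves the monotonicity, and also $a_1\ge\beta^2/4\ge t^2/\pi^2$.

On radial functions, \eqref{order} is read off from the symbols, using $\sinh\beta y\le\beta\sinh y\le t\sinh y$ for the last inequality. For $\ell\ge1$ it follows from lemma~\ref{higher}, since $\gamma_3<1$.
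\end{proof}

\section{Key estimates}\label{key}

We now bound the $s$-wave by $\cE_U$. We write $e(v)=(1+v^2)^{-1}$. We use the Schur test in the following form: if the kernel $\cK$ is symmetric and pointwise non-negative, and $G>0$, then
\begin{equation}\label{schur}
\cK[u]\le\int\frac{\cK G}G\,|u|^2\,d\ve v .
\end{equation}
The first estimate holds for all masses.

\begin{lemma}\label{all}
If $U\prec U_*$ and $\eta$ is given by \eqref{eta}, then $\sin\frac{\pi\eta}2\;\cB\le\cE_U$.
\end{lemma}

\begin{proof}
With $v=\sinh x$, define
\[
H=\frac{\sinh\eta x}{\sinh x\,\cosh^2x},\qquad G_\eta=\frac{\cosh\eta x}{\sinh^2x\,\cosh x}.
\]
Then
\begin{equation}\label{HG}
H\le\eta\,e,\qquad G_\eta-H=\frac{\cosh(1-\eta)x}{\sinh^2x\,\cosh^2x}\ge\frac e{v^2}.
\end{equation}
The formula $\int_0^\infty\frac{\cosh az\,dz}{\cosh z+\cosh w}=\frac{\pi\sinh aw}{\sin\pi a\,\sinh w}$, valid for $0<a<1$, gives
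\begin{equation}\label{exact}
(\cB G_\eta)(v)=\frac4\pi\int_0^\infty\frac{\cosh\eta x'\,dx'}{\cosh2x+\cosh2x'}=\frac{\sqrt{1+v^2}\;H(v)}{\sin\frac{\pi\eta}2}.
\end{equation}

Consider the probability measure $\frac4\pi e(v')^2dv'$ on $(0,\infty)$. The function $v'^2U_*(v')$ is decreasing. Its mean is $1/\eta$, because
\[
\frac4\pi\int_0^\infty\frac{dv'}{(v'^2+\kappa)(1+v'^2)^2}=\frac{2+\sqrt\kappa}{\sqrt\kappa\,(1+\sqrt\kappa)^2}.
\]
The function $(1+v'^2)/(1+v^2+v'^2)$ is non-decreasing in $v'$. Chebyshev's inequality therefore yields $\eta\,\cB(U_*e)\le\cB(e/v^2)$ pointwise.

Since $\cB(\ve v,\cdot)\,e$ is radial and decreasing, $U\prec U_*$ and \eqref{HG} imply
\[
\cB(UH)\le\eta\,\cB(Ue)\le\eta\,\cB(U_*e)\le\cB(e/v^2)\le\cB(G_\eta-H).
\]
So $G=(1+U)H$ satisfies $\cB G\le\cB G_\eta$. The claim follows from \eqref{schur} and \eqref{exact}.
\end{proof}

For a light impurity, $\sigma$ is much smaller than $\sech y$, and we exploit this. Let $\cB_+$ be the form which has symbol $\sigma_+$ and vanishes in the sectors $\ell\ge1$. By lemmas~\ref{higher} and~\ref{swave},
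\begin{equation}\label{Bplus}
c^{-1}(\cA-\gamma_3\cC)\le\cB_+,\qquad 0\le\cB_+\le\cB .
\end{equation}

\begin{lemma}\label{light}
If $M\le1/20$ and $U\prec U_*$, then $\cB_+\le\cE_U$.
\end{lemma}

\begin{proof}
Let $u_0$ and $\bar U$ be the spherical means of $u$ and $U$. Then $\cB_+[u]=\cB_+[u_0]$ and $\bar U\prec U_*$. The Cauchy--Schwarz inequality on spheres gives $\cE_{\bar U}[u_0]\le\cE_U[u]$. We may therefore assume that $u$ and $U$ are radial. We regard $U$ as a function of $x$, and denote the sine transform by $\mathcal S$. The claim then reads
\begin{equation}\label{norm}
\big\|(1+U)^{1/2}\mathcal S\,\sigma_+^{1/2}\big\|\le1\qquad\text{on }L^2(0,\infty).
\end{equation}

Let
\begin{equation}\label{h}
h(y)=0.3\,(5.65-y^2)_+\,/\,y^2 .
\end{equation}
By lemma~\ref{A1}, $\sigma_+\le h\,(1-\sigma_+)$. Suppose that $\|U^{1/2}\mathcal Sh^{1/2}\|\le1$. Then $\|U^{1/2}\mathcal S\sigma_+^{1/2}\psi\|^2\le\int(1-\sigma_+)|\psi|^2ds$ for all $\psi$, which is \eqref{norm}. So it suffices to bound the Hilbert--Schmidt norm
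\[
\|U^{1/2}\mathcal Sh^{1/2}\|_{\rm HS}^2=\int_0^\infty U\,\Delta\,dx=\frac1{4\pi}\int_{\R^3}U\,\frac{\Delta(x)}{\sinh^2x\,\cosh x}\,d\ve v,
\]
where $\Delta(x)=\frac2\pi\int_0^\infty h\,\sin^2(sx)\,ds$.

We claim that $\Delta(x)/x^2$ is non-increasing. The function $s^2h$ is non-increasing with compact support. Hence $\Delta(x)/x^2$ is a positive superposition of dilates of
\[
\Lambda(x)=\frac1x\int_0^x\frac{\sin^2r}{r^2}\,dr .
\]
The function $\Lambda$ is non-increasing because $\Lambda(x)\ge x^{-2}\sin^2x$. For $x\le\pi$ this holds since the integrand decreases. For $x>\pi$ it holds since $\Lambda(x)\ge2/(\pi x)>x^{-2}$.

It follows that $\Delta/(\sinh^2x\cosh x)$ is non-increasing, so $U$ may be replaced by $U_*$. Since $U_*$ increases with $\kappa$ and $\kappa\le\frac12$,
\[
U_*\le\frac2{\sinh^2x}-\frac4{3\cosh2x}.
\]
Now $\int_0^\infty\frac{\sin^2sx}{\sinh^2x}dx=\frac12(2y\coth2y-1)$ and $\int_0^\infty\frac{\sin^2sx}{\cosh2x}dx=\frac\pi8(1-\sech y)$. We conclude that
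\[
\|U^{1/2}\mathcal Sh^{1/2}\|_{\rm HS}^2\le\frac4{\pi^2}\int_0^\infty h(y)\Big[2y\coth2y-1-\frac\pi6(1-\sech y)\Big]dy .
\]
By lemma~\ref{A2} the right-hand side is less than $1$.
\end{proof}

The last estimate concerns a heavy impurity at fixed $N$. It uses the fact that $\cC$ is infinite on the function $v^{-2}$.

\begin{lemma}\label{heavy}
For every $N$ there is $M_N$ such that, if $M\ge M_N$ and $U\prec(1+Nt^2)v^{-2}$, then $c^{-1}(\cA-\gamma_3\cC)\le\cE_U$.
\end{lemma}

\begin{proof}
Let $\cR=\frac2\pi\cC-\cB\ge0$ and $\delta=t^2/\pi^2$. The symbol of $\cR$ is $(y^{-1}\sinh y-1)\sech y$, and $a_k\ge\delta$ in \eqref{sigma}. Together with lemma~\ref{higher}, this gives
\[
c^{-1}(\cA-\gamma_3\cC)[u]\le(\cB-\delta\cR)[u_0],
\]
where $u_0$ is the spherical mean of $u$.

Let $G_1=v^{-2}$. Take a radial $\varphi\in C_c^\infty(\R^3)$, supported in $\{v\le1\}$, with $0\le\varphi\le G_1/2$. Put $\zeta=\cR\varphi$ and $l(u)=\frac1{2\pi^2}\int e\,u\,d\ve v$. Expanding $\cR[u_0-l(u)\varphi]\ge0$ we find
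\[
\cR[u_0]\ge\cY[u]:=2\operatorname{Re}\big(\overline{l(u)}\,\langle\zeta,u\rangle\big)-|l(u)|^2\langle\zeta,\varphi\rangle .
\]
It remains to prove that $\cK=\cB-\delta\cY$ satisfies $\cK\le\cE_U$.

We first choose $\varphi$. One has $l(G_1)=1$, $\cB G_1=\sqrt e$ and $\cC G_1=\pi/(2v)$. Hence
\[
\cY G_1=\zeta+\frac e{2\pi^2}\langle\zeta,G_1-\varphi\rangle .
\]
Here $\zeta\ge-\cB\varphi\ge-e/\pi$, and
\[
\langle\zeta,G_1-\varphi\rangle\ge\frac1\pi\langle\cC\varphi,G_1\rangle-\langle\cB\varphi,G_1\rangle\ge\int\varphi\,\Big(\frac1{2v}-1\Big)d\ve v .
\]
The last integral diverges as $\varphi$ increases to $G_1/2$ on the unit ball. We fix $\varphi$, depending only on $N$, such that $\cY G_1\ge2\pi^2N\,e$.

The function $\zeta$ is smooth and radial, with $\zeta=O(e)$ and $\partial\zeta/\partial(v^2)=O(e^2)$. Write $e'=e(v')$ and $\partial'=\partial/\partial(v'^2)$. For some constant $K$ depending only on $N$, the kernels satisfy
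\[
|\cY|\le Kee',\qquad |\partial'(\cY e')|\le Kee'^3,\qquad \cB\ge\frac{ee'}{2\pi^2},\qquad -\partial'(\cB e')\ge\frac{ee'^3}{2\pi^2}.
\]
Choose $M_N$ so that $2\pi^2K\delta\le1$ for $M\ge M_N$. Then $0\le\cK\le2\cB$ pointwise, and $\cK(\ve v,\cdot)\,e$ is radial and non-increasing. Note also that $(1+v^{-2})e=G_1$ and $\cB(e/v^2)\le e$. For $G=(1+U)e$ we obtain
\[
\cK G\le\cK G_1+Nt^2\,\cK(e/v^2)\le\sqrt e-2\pi^2N\delta\,e+2Nt^2e=\sqrt e .
\]
Now \eqref{schur} gives $\cK\le\cE_U$.
\end{proof}

\section{Estimate of the truncated three-body form}\label{estTheta}

If $\theta(r)/r$ is treated as a bounded perturbation of $1/r$, each boson contributes an error of order $1/b$ to $V$. We avoid this loss by working directly with
\[
\Theta_{\gamma_1,R}[u]=\gamma_1\int_{\rho\le2R}\frac{|\check u(\ve\rho)|^2}\rho\,d\ve\rho-\cA[u].
\]

\begin{prop}\label{trunc}
Let $\gamma_1>\gamma_*(M)$. There are $\varepsilon\in(0,1)$ and $R\ge1$, depending only on $M$ and $\gamma_1$, such that for all $U\prec U_*$ and all $\ve a\in\R^3$ with $a\le1$,
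\[
\frac1c\,\Theta_{\gamma_1,R}[u]\ge-(1-\varepsilon^2)\,\cE_U[u]-\frac{\varepsilon^2}4\int\frac{|\ve v-\ve a|^2}{\sqrt{1+v^2}}\,|u|^2\,d\ve v .
\]
\end{prop}

\begin{proof}
Let $\cK=\cB_+$ if $M\le1/20$, and $\cK=\sin\frac{\pi\eta}2\,\cB$ otherwise. By \eqref{gammas}, \eqref{order}, \eqref{Bplus} and lemmas~\ref{all} and~\ref{light},
\[
0\le\cK\le\cB,\qquad c^{-1}(\cA-\gamma_*\cC)\le\cK\le\cE_U .
\]
Put $\varepsilon=\min\{\frac12,\frac\pi{2c}(\gamma_1-\gamma_*)\}$. Since $\cC\ge\frac\pi2\cB$,
\begin{equation}\label{margin}
c^{-1}(\cA-\gamma_1\cC)\le\cK-\varepsilon\cB\le(1-\varepsilon)\cK .
\end{equation}

By density we may take $u$ in the Schwartz class. Let $0\le\chi\le1$ be smooth, equal to $1$ for $\rho\le R$ and to $0$ for $\rho\ge2R$. Write $u=u_1+u_2$ with $\check u_1=\chi\check u$.

In position space the kernels of $\cA$ and $\cB$ are, up to a constant and a linear change of variables, the Green's function of $-\Delta+1$ in $\R^6$ evaluated at $(\ve\rho,\ve\rho')$. They are therefore bounded by $K\exp(-2\delta(\rho+\rho'))$ for $\rho+\rho'\ge1$, with $K,\delta>0$ depending only on $M$. The region where both $\rho,\rho'\le R$ contributes neither to $\cA[u]-\cA[u_1]$ nor to $\cB[u_2]$. Consequently
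\[
|\cA[u]-\cA[u_1]|+\cB[u_2]\le2K\exp(-\delta R)\Big(\int\exp(-\delta\rho)\,|\check u|\,d\ve\rho\Big)^2\le K'\exp(-\delta R)\,W[u],
\]
where $W[u]=\int(1+\rho^2)^{-1}|\check u|^2d\ve\rho$.

We apply \eqref{margin} to $u_1$, and use $\cK[u_1]\le(1+\varepsilon)\cK[u]+(1+\varepsilon^{-1})\cB[u_2]$. This gives
\begin{equation}\label{almost}
-\frac1c\,\Theta_{\gamma_1,R}[u]\le\frac{\cA[u]-\gamma_1\cC[u_1]}c\le(1-\varepsilon^2)\,\cE_U[u]+\Big(1+\frac1\varepsilon+\frac1c\Big)K'\exp(-\delta R)\,W[u].
\end{equation}

To estimate $W$, split $u$ according to whether $|\ve v-\ve a|\le1$ or not. We use Hardy's inequality for the first part, after multiplication by a phase, and Plancherel's theorem for the second:
\[
W[u]\le8\int_{|\ve v-\ve a|\le1}|\ve v-\ve a|^2|u|^2+2\int_{|\ve v-\ve a|>1}|u|^2\le8\sqrt5\int\frac{|\ve v-\ve a|^2}{\sqrt{1+v^2}}\,|u|^2 .
\]
The last step uses $\sqrt{1+v^2}\le\sqrt5\max\{1,|\ve v-\ve a|\}$. The claim follows from \eqref{almost} by taking $R$ large.
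\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of proposition~\ref{coer}]
i) Let $\gamma_1=(\gamma+\gamma_*)/2$ and $r_0=b\,(1-\gamma_1/\gamma)$. By \eqref{theta},
\[
\gamma\,\frac{\theta(r)}r\ge\gamma_1\frac{\mathbf 1_{r\le r_0}}r-\gamma\theta_0\qquad\text{for a.e. }r>0 .
\]
Take $\varepsilon$ and $R$ from proposition~\ref{trunc}, and let $\lambda\ge8R^2/r_0^2$. Since $E\ge\lambda$, we have $r_0\sqrt{E/(1+t)}\ge2R$. Lemma~\ref{fibre}, lemma~\ref{weights} and proposition~\ref{trunc} then give, for each $j$,
\begin{align*}
\frac{\gamma_1}{\sqrt\mu}\int_{r_j\le r_0}\frac{|\xi|^2}{r_j}-X_j^\lambda[\xi]&\ge\int d\ve z\,\frac{\sqrt E}c\,\Theta_{\gamma_1,R}[u_{\ve z}]\\
&\ge-\int\Big((1-\varepsilon^2)\frac{\sqrt T}{1+U_j}+\frac{\varepsilon^2}4\,\frac{(1+t)k_j^2}{\sqrt T}\Big)|f|^2\,d\ve P\,d\ve k .
\end{align*}
We sum over $j$, using $\sum_j(1+U_j)^{-1}=1$, $(1+t)\sum_jk_j^2\le2T$ and $\sqrt\lambda\,\|\xi\|^2\le D^\lambda[\xi]$. The result is
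\[
\Phi^\lambda\ge\Big(\frac{\varepsilon^2}2-\frac{\alpha_-+n\gamma\theta_0}{\sqrt{\mu\lambda}}\Big)\Pd .
\]
This proves \eqref{coercive} with $c_0=\varepsilon^2/4$ and a suitable $C_0(M,\gamma)$.

ii) Let $\Psi_\gamma$ be the form \eqref{Phi} with $\alpha=0$ and $\theta\equiv1$. It is affine and non-decreasing in $\gamma$. For $M\ge M_N$, lemmas~\ref{fibre}, \ref{weights} and~\ref{heavy} give $\Psi_{\gamma_3}\ge0$. The inequality $\cA\le\cC$ gives $\Psi_1\ge\Pd$. Hence, for $\gamma>\gamma_3$,
\[
\Phi^\lambda\ge\Big(\min\Big\{1,\frac{\gamma-\gamma_3}{1-\gamma_3}\Big\}-\frac{\alpha_-+n\gamma/b}{\sqrt{\mu\lambda}}\Big)\Pd ,
\]
where the second term bounds $\Psi_\gamma-\Phi^\lambda$ by means of \eqref{theta}. It remains to take $\lambda$ large.
\end{proof}

\begin{proof}[Proof of theorem~\ref{stab}]
Given \eqref{coercive}, the argument is the standard one, as in \cite[section 7]{FT}. Let $\lambda\ge\lambda_*$. By \eqref{Q} and \eqref{coercive}, the quantity $Q[\psi]+\lambda\|\psi\|^2$ is equivalent to $\|w\|_{H^1}^2+\|\xi\|_{H^{1/2}}^2$. The latter dominates a multiple of $\|\psi\|^2$, since $G^\lambda$ is bounded. Thus $Q\ge-\lambda_*$, and $\mathscr D(Q)$ is complete in the form norm.

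A vector $\psi=w+G^\lambda\xi$ belongs to $\mathscr D(\cH)$, with $(\cH+\lambda)\psi=F$, exactly when
\[
\langle(\cH_0+\lambda)^{1/2}w',(\cH_0+\lambda)^{1/2}w\rangle+\Phi^\lambda[\xi',\xi]=\langle w'+G^\lambda\xi',F\rangle
\]
for all admissible $w'$ and $\xi'$. The case $\xi'=0$ is equivalent to $w\in H^2$ and $F=(\cH_0+\lambda)w$. For such $w$ the definition of $G^\lambda$ gives $\langle G^\lambda\xi',(\cH_0+\lambda)w\rangle=\langle\xi',\mathsf Tw\rangle$. The case $w'=0$ is then equivalent to $\xi\in\mathscr D(\Gamma^\lambda)$ and $\Gamma^\lambda\xi=\mathsf Tw$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{instab}]
By \eqref{Q},
\begin{equation}\label{test}
\Phi^\lambda[\xi]<0\quad\Longrightarrow\quad Q[G^\lambda\xi]<-\lambda\|G^\lambda\xi\|^2 .
\end{equation}
So it suffices to find, for each $\lambda>0$, a symmetric charge with $\Phi^\lambda[\xi]<0$.

Consider the scale-covariant form $\Theta_0[u]=c\int v|u|^2d\ve v+\gamma\,\cC[u]-\cA_0[u]$, which is continuous on $L^2(\R^3,v\,d\ve v)$. By \eqref{mellin}, it acts on radial functions as a continuous multiplier in $s$. The value of this multiplier at $s=0$ is
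\[
c+\frac\pi2\gamma-\frac\omega t=\frac\pi2(\gamma-\gamma_3)<0 .
\]
This is the mechanism used in \cite{FT2} for three identical bosons. By density there is $\varphi\in C_c^\infty(\R^3)$ with $\Theta_0[\hat\varphi]<0$. Replacing $\varphi$ by $|\varphi|$ does not increase the first term and leaves $\cC$ unchanged. It does not decrease $\cA_0$, whose kernel in position space is positive. We may thus assume that $\varphi\ge0$ is Lipschitz with compact support.

Choose $0\le\phi\in C_c^\infty(\R^3\setminus\{0\})$ with $\|\phi\|=1$, and set
\[
\xi_j=\phi(\ve y)\,L^{3/2}\varphi(L\ve r_j)\prod_{l\ne j}\phi(\ve r_l),\qquad \xi=\sum_{j=1}^n\xi_j\in\mathscr H_N\cap H^{1/2}.
\]
For large $L$ the $\xi_j$ are non-negative with disjoint supports, so $V[\xi]=\sum_jV[\xi_j]$. Next,
\[
\sqrt T=\frac1{2\sqrt\pi}\int_0^\infty\big(1-\exp(-sT)\big)\,s^{-3/2}\,ds ,
\]
and $\exp(-sT)$ has a positive kernel in position space. Hence $D^\lambda[\xi]\le\sum_jD^\lambda[\xi_j]$. Finally, the kernel of $X_j^\lambda$ in position space is a positive multiple of the Green's function of $\cH_0+\lambda$, restricted to a pair of hyperplanes. Hence $X_j^\lambda[\xi]\ge X_j^\lambda[\xi_j]$.

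Now substitute $\ve k_j=L\ve v$ and $\ve q=L\ve v'$. The denominator in $X_j^\lambda$ is at least $L^2(v^2+v'^2)$. By dominated convergence, as $L\to\infty$,
\[
\frac{D^\lambda[\xi_j]}L\to\sqrt{1+t}\int v|\hat\varphi|^2d\ve v,\qquad
\frac{X_j^\lambda[\xi_j]}L\to\frac{\cA_0[\hat\varphi]}{\sqrt\mu},\qquad
\frac{V[\xi_j]}L\to\frac{\gamma\,\cC[\hat\varphi]}{\sqrt\mu}.
\]
Since $\sqrt{1+t}=c/\sqrt\mu$, we conclude that $\limsup_{L\to\infty}L^{-1}\Phi^\lambda[\xi]\le\frac{4\pi Nn}\mu\,\Theta_0[\hat\varphi]<0$.
\end{proof}

\begin{note}\label{negative}
Suppose that $\theta<0$ on a set of positive measure. Choose $0\le\phi\in C_c^\infty(\R^3)$ with $\|\phi\|=1$ and $\int\theta(r)r^{-1}\phi^2\,d\ve r<0$, and let $\xi=\phi(\ve y)\prod_j\phi(\ve r_j)$. Then $X_j^\lambda[\xi]\ge0$. Since $\phi$ is real, its mean momentum vanishes, and Jensen's inequality gives $D^\lambda[\xi]\le\sqrt{\lambda+KN}$. Also $V[\xi]\le-\delta N$ for large $N$. Here $K,\delta>0$ do not depend on $N$. By \eqref{test}, the infimum of $Q$ on unit vectors is below $-\delta^2N^2/4$ for large $N$. Thus, for $\gamma>\gamma_*$, the ground state energy is bounded from below uniformly in $N$ if $\theta\ge0$ almost everywhere, and is of exact order $-N^2$ otherwise.
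\end{note}

\appendix
\section{Two elementary inequalities}

Throughout the appendix $z=y^2$, and $h$ is the function \eqref{h}.

\begin{lemma}\label{A1}
If $M\le1/20$, then $\sigma_+\le h\,(1-\sigma_+)$ for all $y>0$.
\end{lemma}

\begin{proof}
At $M=1/20$ we have $t=20/21$ and $c=\sqrt{41}/21$. Thus $\beta^2=0.64440\ldots$ and $\pi\beta/\sin\pi\beta=4.3422\ldots$, which gives
\[
a_1>0.544,\qquad a_2>1.539,\qquad a_4>a_3>2.18 .
\]
By lemma~\ref{swave} these bounds persist for smaller $M$. Hence
\[
\sigma\cosh y\le p(z):=1-0.0906\,z-0.0128\,z^2-0.00043\,z^3-0.000006\,z^4 .
\]
Using $\cosh y\ge1+\frac z2+\frac{z^2}{24}+\frac{z^3}{720}$, we also get
\[
(1-\sigma)\cosh y\ge z\,q(z),\qquad q(z):=0.5906+0.0544\,z+0.0018\,z^2 .
\]
The polynomial $p$ is decreasing and $p(5.65)<-0.004$. So $\sigma_+=0$ for $z\ge5.65$. On $[0,5.65]$ the polynomial
\[
0.3\,(5.65-z)\,q-p=0.001067+0.005628\,z-0.000469\,z^2-0.00011\,z^3+0.000006\,z^4
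\]
is concave and positive at both endpoints, hence positive. Wherever $\sigma>0$ we therefore have $\sigma/(1-\sigma)\le p/(zq)\le h$.
\end{proof}

\begin{lemma}\label{A2}
One has $\displaystyle\int_0^\infty h(y)\Big[2y\coth2y-1-\frac\pi6(1-\sech y)\Big]dy<\frac{\pi^2}4$.
\end{lemma}

\begin{proof}
Truncating Lambert's continued fraction gives $x\coth x-1\le x^2/\big(3+x^2/(5+x^2/7)\big)$. With $x=2y$ this reads
\[
2y\coth2y-1\le z\Big(0.4+\frac{2.45}{z+2.625}\Big).
\]
For $z\le6$, convexity gives $z/(\cosh y-1)\le2/(1+z/12)\le2-z/9$. Equivalently,
\[
1-\sech y\ge\frac98\,\frac z{z+2.25}.
\]
Let $Y=\sqrt{5.65}$ and
\[
\mathcal I(a)=\int_0^Y\frac{0.3\,(Y^2-y^2)}{y^2+a}\,dy=0.3\Big(\frac{Y^2+a}{\sqrt a}\arctan\frac Y{\sqrt a}-Y\Big).
\]
The integral in the statement is at most $0.08\,Y^3+2.45\,\mathcal I(2.625)-\frac{3\pi}{16}\,\mathcal I(2.25)$. Here
\[
0.08\,Y^3<1.0744,\qquad \mathcal I(2.625)<0.7771,\qquad \mathcal I(2.25)>0.8792 .
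\]
The total is less than $2.461$, whereas $\pi^2/4>2.467$.
\end{proof}

\end{document}
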